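\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\PURE}{\textsc{PureCircuit}}
\newcommand{\PG}{\textsc{PublicGoods}}
\newcommand{\NOR}{\textsc{Nor}}
\newcommand{\PURIFY}{\textsc{Purify}}

\title{A Short Proof of Hardness for Sparse Win-Lose Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Batziou, Fearnley, Ghosh, and Savani that approximate Nash equilibria of $3$-sparse win-lose bimatrix games are PPAD-hard to compute at inverse-polynomial precision. In our hard instances one payoff matrix is the identity, and the other is written down by four rules. For well-supported equilibria of $m\times m$ games we obtain hardness at precision $\Theta(1/m)$, which is optimal up to a constant factor.
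\end{abstract}

\section{Introduction}

Finding a Nash equilibrium of a bimatrix game is PPAD-complete, even when an inverse-polynomial error is allowed~\cite{DGP09,CDT09}. It is natural to ask how plain the payoff matrices can be before the problem becomes easy. Hardness survives if the game is \emph{win-lose}, so that every payoff is $0$ or $1$~\cite{AKV05,CTV07}. It also survives if the game is \emph{sparse}, with a bounded number of non-zero payoffs in each row and column~\cite{CDT06}.

The two restrictions proved harder to combine. Win-lose games of sparsity $2$ have polynomial-time algorithms~\cite{CDT06,CLR06}, and for some years hardness was known only at logarithmic sparsity~\cite{LS18}. \citet{BFGS26} recently closed the gap by proving hardness at sparsity $3$. They pass from the \PURE{} problem~\cite{DFHM24} to polymatrix games, and from there to bimatrix games with payoffs in $\{0,1,2,8\}$. They then remove the large payoffs in eight rounds of column simulation. These rounds use three kinds of gadget, and each kind needs its own error analysis and its own account of the payoff patterns that it leaves behind.

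\paragraph{Our contribution.}
We prove the same theorem without ever creating a payoff larger than~$1$, so no simulation is needed. The only external result that we use is the hardness of \PURE{}. There are two steps.

\begin{enumerate}
\item We rewrite \PURE{} as a system of equations $p_v=\max\{0,\,1-\sum_{(u,v)\in E}p_u\}$ on a directed multigraph of bounded degree. The only operations left are the constant $1$ and truncated subtraction.

\item We turn this system into a game $(A,I)$, where $I$ is the identity matrix. The actions lie on a cycle, and each earns the total probability of two nearby actions, almost always the two just before it. Each edge of the multigraph adds one further $1$ to $A$. Since a row or column receives at most one such entry, the sparsity is $3$. The analysis compares the payoffs of consecutive actions.
\end{enumerate}

The conclusion is also somewhat stronger. For $m\times m$ games we get hardness of $\eps$-Nash equilibria at $\eps=\Theta(1/m^2)$, and of $\eps$-well-supported equilibria at $\eps=\Theta(1/m)$. The exponent stated in~\cite{BFGS26} for well-supported equilibria is $17$. Section~\ref{sec:to} explains the idea, and Theorem~\ref{thm:main} is the formal statement.

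\section{Related Work}

The closest work is that of \citet{BFGS26}, whose proof is the only earlier one that we know of. Their theorem has since been used to prove hardness for Colonel Blotto games~\cite{PK26}. We share their starting problem, and we borrow one of their ideas: auxiliary actions are placed on a cycle so that playing one of them forces the next to be played. They adapt this device from \citet{GGH26}. In their game the cycle is kept intact by payoffs of $8$, which outweigh the payoffs of the embedded polymatrix game. We keep it intact by holding all computed values below about half of the best-response payoff.

Games of the form $(A,I)$ are called imitation games, and their link to symmetric equilibria is standard; see \citet{MT10}. \citet{CS05} used win-lose imitation games to prove NP-hardness results. \citet{Mehta18} encodes piecewise-linear circuits in games by writing each maximum as a complementarity condition, which is also how we implement truncated subtraction. Small subgames that fix the ratio between two probabilities appear in~\cite{AKV05,CTV07,BFGS26}, and we use one to produce the constant $1/2$.

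Our intermediate equations describe the divisible public goods games of \citet{PP23}. They prove hardness by a reduction \emph{from} win-lose games. We do not use their result, and instead derive the bounded-degree, constant-error version directly from \PURE{}. This step is routine, and is in the spirit of the reductions in~\cite{DFHM24,DH24} and of the two-gate generalized circuits of \citet{FGHLP23}. The new ingredient of this paper is the matrix of Section~\ref{sec:game}.

\section{Preliminaries}

We write $[\alpha]_+=\max\{\alpha,0\}$, and we write $\alpha=\beta\pm\gamma$ to mean $|\alpha-\beta|\le\gamma$. All of our games are given by two $m\times m$ matrices $(A,B)$. If the row player uses the distribution $x$ and the column player uses $y$, then row $k$ earns $(Ay)_k$ and column $k$ earns $(x^\intercal B)_k$.

\paragraph{Approximate equilibria.}
The \emph{regret} of an action is the amount by which it earns less than the best action of the same player. The profile $(x,y)$ is an \emph{$\eps$-Nash equilibrium} ($\eps$-NE) if each player's expected regret, under her own distribution, is at most $\eps$. It is an \emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE) if every action played with positive probability has regret at most $\eps$.

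\paragraph{Sparse win-lose games.}
A game is \emph{win-lose} if $A$ and $B$ are $0/1$ matrices. It is \emph{$3$-sparse} if no row or column of $A$ or of $B$ has more than three non-zero entries.

\paragraph{Imitation games.}
When $B=I$, an equilibrium can be read as a condition on $y$ alone. The following form of this standard fact is proved in Appendix~\ref{app:imitation}.

\begin{lemma}\label{lem:imitation}
Let $A$ be an $m\times m$ $0/1$ matrix with a $1$ in every column, and let $0<\delta\le1$. Let $(x,y)$ be a $\delta/(2m^2)$-NE or a $\delta/(2m)$-WSNE of $(A,I)$. Put $M=\max_k(Ay)_k$ and $z=y/M$. Then $\max_k (Az)_k=1$, and $(Az)_k\ge1-\delta$ whenever $z_k>\delta$.
\end{lemma}

\section{Technical Overview}\label{sec:to}

We sketch the argument for exact equilibria. By Lemma~\ref{lem:imitation}, we may think of an equilibrium as a non-negative weight on each action, such that the largest payoff is $1$ and every action of positive weight earns $1$. We use the name of an action for its weight too.

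\paragraph{Subtraction.}
Take a sequence of actions $t_0,a_0,t_1,a_1,t_2,\dots$, each earning the sum of the previous two. Add one more term $q_i$, the weight of an action elsewhere in the game, to the payoff of $t_{i+1}$. Then
\[
a_i \text{ earns } t_i+a_{i-1},\qquad t_{i+1}\text{ earns } t_i+a_i+q_i .
\]
The term $t_i$ cancels when we compare these payoffs. If $t_{i+1}$ is played, then $a_i+q_i\ge a_{i-1}$, with equality when $a_i$ is played as well. In other words, $a_i=[a_{i-1}-q_i]_+$. When $q_i$ is absent, $a_i$ is a fresh copy of $a_{i-1}$, so fan-out needs no separate gadget.

\paragraph{The constant.}
To start the sequence, we let $t_0$ and $a_0$ each earn the weight of the other, plus a common term $s$. If $t_0$ and $t_1$ are played, this forces $a_0=t_0=1/2$. Each vertex of the multigraph gets one such sequence. It starts from $1/2$, subtracts the values on the incoming edges, and copies the result for the outgoing edges. Table~\ref{tab:game} shows the first rows.

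\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c||c|c|c|c|c|c|c||c|c|}
 & $s$ & $t_0$ & $a_0$ & $t_1$ & $a_1$ & $t_2$ & $a_2$ & $q_1$ & $q_2$\\ \hline\hline
$t_0$ & 1 &   & 1 &   &   &   &   &   &  \\ \hline
$a_0$ & 1 & 1 &   &   &   &   &   &   &  \\ \hline
$t_1$ &   & 1 & 1 &   &   &   &   &   &  \\ \hline
$a_1$ &   &   & 1 & 1 &   &   &   &   &  \\ \hline
$t_2$ &   &   &   & 1 & 1 &   &   & 1 &  \\ \hline
$a_2$ &   &   &   &   & 1 & 1 &   &   &  \\ \hline
$t_3$ &   &   &   &   &   & 1 & 1 &   & 1\\ \hline
\end{tabular}
\caption{The first rows of $A$ for a vertex with two incoming edges. Empty cells are $0$. The columns $q_1$ and $q_2$ are $a$-actions of the in-neighbours.}
\label{tab:game}
\end{table}

\paragraph{Why every $t$-action is played.}
The upper bounds $a_0\le1/2$ and $a_i\le[a_{i-1}-q_i]_+$ hold whether or not the $t$-actions are played. They give $a_i+q_i\le1/2$ everywhere, so $t_{i+1}$ can earn $1$ only if $t_i$ is played. Likewise, $t_0$ can earn $1$ only if $s$ is played. We take $s$ to be the last $t$-action of the previous vertex, in an arbitrary cyclic order. One played $t$-action then forces all of the others.

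\section{Hardness for Bounded-Degree Public Goods Games}

The following problem is the source of our reduction to games.

\begin{definition}[\PG{}]
The input is a directed multigraph $G=(V,E)$ without loops, in which each vertex is incident to at most $9$ edges. A solution is a non-negative rational vector $(p_v)_{v\in V}$ such that
\begin{equation}\label{eq:pg}
p_v=\Big[1-\sum_{(u,v)\in E}p_u\Big]_+\pm\frac1{12}\qquad\text{for all }v\in V.
\end{equation}
Parallel edges are counted with multiplicity, both in the degree and in the sum.
\end{definition}

\begin{theorem}\label{thm:pg}
\PG{} is PPAD-hard.
\end{theorem}

The proof, in Appendix~\ref{app:pg}, replaces each gate of a \PURE{} instance by at most nine edges.

\section{Reduction from \PG{} to $3$-Sparse Win-Lose Games}\label{sec:game}

\subsection{Construction of the Game}

Let $G=(V,E)$ be an instance of \PG{}, and fix any cyclic order on $V$. Each vertex $v$ has the $21$ actions
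\[
t^v_0,\ a^v_0,\ t^v_1,\ a^v_1,\ \dots,\ t^v_9,\ a^v_9,\ t^v_{10},
\]
so there are $m=21|V|$ actions in total. We write $s^v$ for the action $t_{10}$ of the vertex preceding $v$.

At each vertex, number the incident edges $1,2,\dots$, with the incoming edges first. If an edge $(u,v)$ has number $j$ at $u$ and number $i$ at $v$, we set $q^v_i=a^u_j$. For every other $i\in\{0,\dots,9\}$ we set $q^v_i=0$. In particular, $q_0^v=0$.

We define $A$ by giving the payoff $U(k)=(Az)_k$ of each action $k$ as a linear form in $z$. On the right-hand sides, the name of an action stands for its coordinate in $z$. Here and below we omit the superscript $v$ when only one vertex is involved.
\begin{equation}\label{eq:game}
\begin{aligned}
U(t_0)&=s+a_0, &\qquad U(a_i)&=t_i+a_{i-1} &&(1\le i\le9),\\
U(a_0)&=s+t_0, &\qquad U(t_{i+1})&=t_i+a_i+q_i &&(0\le i\le9).
\end{aligned}
\end{equation}
The output of the reduction is the game $(A,I)$.

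\paragraph{The payoff structure.}
Each form in~\eqref{eq:game} is a sum of two or three distinct actions, so $A$ is a $0/1$ matrix with at most three $1$s in each row. For the columns, we count the forms in which an action occurs. Every $t$-action occurs in exactly two. The action $a_0$ occurs in $U(t_0)$, $U(t_1)$, and $U(a_1)$. For $j\ge1$, the action $a_j$ occurs in $U(t_{j+1})$, in $U(a_{j+1})$ if $j<9$, and in one further form if $j$ is the number of an outgoing edge. Hence $(A,I)$ is a $3$-sparse win-lose game, and every column of $A$ contains a~$1$.

\subsection{Analysis}

Let $\delta=1/2500$, and let $(x,y)$ be a $\delta/(2m^2)$-NE or a $\delta/(2m)$-WSNE of $(A,I)$. From now on, all weights and payoffs refer to the vector $z$ of Lemma~\ref{lem:imitation}. Call an action \emph{active} if its weight exceeds $\delta$. The lemma says that the largest payoff is $1$, and that
\begin{equation}\label{eq:active}
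k\text{ is active}\quad\Longrightarrow\quad U(k)\ge1-\delta\ge U(k')-\delta\quad\text{for every action }k'.
\end{equation}

The next three lemmas make the sketch of Section~\ref{sec:to} precise. The first gives the upper bounds, the second uses them to activate the whole cycle, and the third deduces matching lower bounds. Their proofs are in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:upper}
At every vertex, $a_0\le\frac12+\delta$, and $a_i\le[a_{i-1}-q_i]_++\delta$ for $1\le i\le9$. Moreover, $a_i+q_i\le\frac23$ for $0\le i\le9$.
\end{lemma}

\begin{lemma}\label{lem:cycle}
Every $t$-action is active.
\end{lemma}

\begin{lemma}\label{lem:lower}
At every vertex, $a_0\ge\frac12-\delta$, and $a_i\ge[a_{i-1}-q_i]_+-\delta$ for $1\le i\le9$.
\end{lemma}

\paragraph{Translating back.}
For each vertex $v$, define
\[
p_v=\big[1-2(q^v_1+\dots+q^v_9)\big]_+ .
\]
We show that $p$ satisfies~\eqref{eq:pg}. The map $[\,\cdot\,]_+$ is $1$-Lipschitz, and $[[\alpha]_+-\beta]_+=[\alpha-\beta]_+$ whenever $\beta\ge0$. So Lemmas~\ref{lem:upper} and~\ref{lem:lower} give, by induction on $j$,
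\[
a^u_j=\Big[\tfrac12-(q^u_1+\dots+q^u_j)\Big]_+\pm(j+1)\delta\qquad(u\in V,\ 0\le j\le9).
\]
Consider an edge $(u,v)$ with number $j$ at $u$ and number $i$ at $v$. The incoming edges of $u$ are numbered before its outgoing edges, so the sum above already contains every non-zero term $q^u_\ell$. Therefore
\[
2q^v_i=2a^u_j=p_u\pm20\delta .
\]
Summing over the at most $9$ edges entering $v$, we obtain
\[
p_v=\Big[1-\sum_{(u,v)\in E}p_u\Big]_+\pm180\delta .
\]
Since $180\delta<1/12$, the vector $p$ solves the \PG{} instance. Both the construction of $A$ and the map from $y$ to $p$ take polynomial time. Together with Theorem~\ref{thm:pg}, this proves our main result.

\begin{theorem}\label{thm:main}
Given a $3$-sparse win-lose bimatrix game of size $m\times m$, it is PPAD-hard to find a $\frac{1}{5000m^2}$-NE, and it is PPAD-hard to find a $\frac{1}{5000m}$-WSNE. Both statements hold even if the column player's matrix is the identity.
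\end{theorem}

The second bound cannot be improved by more than a constant factor. If both players of such a game mix uniformly, then every action earns between $0$ and $3/m$, so this profile is a $(3/m)$-WSNE.

\appendix

\section{Proof of Theorem~\ref{thm:pg}: From \PURE{} to \PG{}}\label{app:pg}

\begin{definition}[\PURE{}]
An instance consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution gives every node a value in $\{0,1,\bot\}$, where $0$ and $1$ are called \emph{pure}, subject to the following constraints.
\begin{itemize}
\item A \NOR{} gate has inputs $u,v$ and output $w$. If both inputs are $0$, then $w$ is $1$. If some input is $1$, then $w$ is $0$.
\item A \PURIFY{} gate has input $u$ and outputs $v,w$. At least one output is pure. If $u$ is pure, then both outputs equal $u$.
\end{itemize}
\end{definition}

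This problem is PPAD-complete~\cite[Theorem~2.1]{DFHM24}. As in~\cite{DFHM24}, we may assume that each node is an input to at most one gate. Indeed, a node that is read several times can be fed into a binary tree of \PURIFY{} gates, with a separate leaf for each reader. The tree copies pure values, and an input imposes a constraint only when it is pure, so any solution of the new circuit restricts to a solution of the old one.

\paragraph{Reduction.}
The multigraph has a vertex for each node, and the gates contribute edges as follows.
\begin{itemize}
\item For a \NOR{} gate, add two edges $(u,w)$ and two edges $(v,w)$.
\item For a \PURIFY{} gate, add a new vertex $r$, two edges $(u,r)$, two edges $(r,v)$, and five edges $(r,w)$.
\end{itemize}
A node of the circuit has at most $5$ incoming and $2$ outgoing edges, and a new vertex has $2$ incoming and $7$ outgoing edges. So this is an instance of \PG{}.

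Let $p$ be a solution. Give a vertex $v$ the value $0$ if $p_v\le\frac1{12}$, the value $1$ if $p_v\ge\frac12$, and the value $\bot$ otherwise. Then~\eqref{eq:pg} has two consequences for every vertex $v$.
\begin{itemize}
\item If all in-neighbours of $v$ have value $0$, then $p_v\ge1-\frac5{12}-\frac1{12}=\frac12$, so $v$ has value $1$.
\item If some in-neighbour has value $1$, then it contributes at least $1$ to the sum in~\eqref{eq:pg}, because it sends at least two edges to $v$. Hence $p_v\le\frac1{12}$, and $v$ has value $0$.
\end{itemize}
Thus every \NOR{} gate is satisfied. In a \PURIFY{} gate, a pure input is negated at $r$ and negated again at $v$ and at $w$, so it is copied to both outputs. Finally, one output is always pure. If $p_r\ge\frac15$, then $p_w\le\frac1{12}$, and otherwise $p_v\ge\frac35-\frac1{12}>\frac12$. The values therefore solve the \PURE{} instance. \qed

\section{Proofs of the Lemmas}\label{app:lemmas}

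\subsection{Proof of Lemma~\ref{lem:imitation}}\label{app:imitation}

Some column has probability at least $1/m$, and this column of $A$ contains a $1$. So $M\ge1/m$, the vector $z$ is well defined, and $\max_k(Az)_k=1$. Column $k$ earns $x_k$, so its regret is at least $1/m-x_k$.

Suppose that $z_k>\delta$, which implies $y_k>\delta/m$. We claim that row $k$ has regret at most $\delta/m$.
\begin{itemize}
\item In an $\eps$-NE, the probability of an action times its regret is at most $\eps$. For $\eps=\delta/(2m^2)$, column $k$ therefore has regret at most $1/(2m)$. Hence $x_k\ge1/(2m)$, and so row $k$ has regret at most $2m\eps=\delta/m$.
\item In a $\delta/(2m)$-WSNE, column $k$ has regret at most $1/(2m)$. Hence $x_k>0$, and so row $k$ has regret at most $\delta/(2m)$.
\end{itemize}
In both cases $M-(Ay)_k\le\delta/m\le\delta M$. Dividing by $M$ gives $(Az)_k\ge1-\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

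The bound on $a_i$ is immediate when $a_i$ is not active, since then $a_i\le\delta$. Otherwise we apply~\eqref{eq:active}.
\begin{itemize}
\item If $a_0$ is active, then $U(a_0)\ge U(t_0)-\delta$, that is, $t_0\ge a_0-\delta$. Since $t_0+a_0=U(t_1)\le1$, we get $2a_0\le1+\delta$.
\item If $a_i$ is active and $i\ge1$, then $U(a_i)\ge U(t_{i+1})-\delta$, that is, $a_i\le a_{i-1}-q_i+\delta$.
\end{itemize}
These bounds give $a_i\le\frac12+10\delta$ for every $i$ and every vertex. Each $q_i$ is either zero or the weight of an $a$-action, so $q_i\le\frac12+10\delta$ as well. For $i\ge1$ it follows that
\[
a_i+q_i\le\max\{a_{i-1},q_i\}+\delta\le\tfrac12+11\delta<\tfrac23 .
\]
For $i=0$ we have $a_0+q_0=a_0<\frac23$. \qed

\subsection{Proof of Lemma~\ref{lem:cycle}}

By Lemma~\ref{lem:upper}, each payoff in~\eqref{eq:game} is either the sum of two $t$-weights, or one $t$-weight plus a quantity of at most $\frac23$. Some payoff equals $1$, so some $t$-action has weight at least $\frac13$ and is active.

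The $t$-actions of all vertices form a single cycle, in which $t_i$ precedes $t_{i+1}$ and $s$ precedes $t_0$. The payoff of a $t$-action is the weight of its predecessor plus at most $\frac23$. So by~\eqref{eq:active}, the predecessor of an active $t$-action has weight at least $\frac13-\delta>\delta$, and is active too. Going around the cycle proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}

By Lemma~\ref{lem:cycle}, we may apply~\eqref{eq:active} to every $t$-action.
\begin{itemize}
\item From $U(t_0)\ge U(a_0)-\delta$ we get $a_0\ge t_0-\delta$, and from $U(t_1)\ge1-\delta$ we get $t_0+a_0\ge1-\delta$. Adding these gives $2a_0\ge1-2\delta$.
\item For $i\ge1$, from $U(t_{i+1})\ge U(a_i)-\delta$ we get $a_i\ge a_{i-1}-q_i-\delta$. Since also $a_i\ge0$, we have $a_i\ge[a_{i-1}-q_i]_+-\delta$. \qed
\end{itemize}

\end{document}
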